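# Universal delay of the Kibble-Zurek mechanism in open Dicke systems with quantum fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field simulations of open Dicke systems under finite quenches show a delayed Kibble-Zurek regime, in which the transition time keeps growing with the quench time although the transition is detected only after the ramp has ended. We prove that this regime survives quantum fluctuations. For the full Lindblad dynamics of the open Dicke model and its lattice version, we determine the transition time up to a bounded error. The result is uniform in the lattice size and holds for photon thresholds up to a fixed fraction of the atom number. It rests on an exact operator identity that bounds the growth of fluctuations at any atom number. For large thresholds, the transition time in the delayed regime is linear in the quench time, and it rises above its sudden-quench value by a factor between $3/2$ and $2$. The two critical quench times, defined by the local power law, then have a ratio between $27/8$ and $4$, however weak the dissipation. Near criticality, the first factor tends to $1+\nu z$.

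## I. Introduction

The Kibble-Zurek mechanism (KZM) relates the dynamics across a continuous phase transition to its critical exponents $\nu$ and $z$ [1,2]. If the reduced distance from the critical point is ramped as $\varepsilon=t/\tau$, the system catches up with the ramp only after the freeze-out time

$$
\hat t\propto\tau^{\nu z/(1+\nu z)}. \tag{1}
$$

Real ramps stop at some value $\varepsilon_f$, and for fast quenches Eq. (1) gives way to a plateau. In the standard account, the plateau begins at the same quench time at which $\varepsilon(\hat t)$ saturates at $\varepsilon_f$ [3].

Experiments such as those on atom-cavity systems [4] usually record the time $t_{\rm th}$ at which an order parameter reaches a threshold. Jara and Cosme [5] simulated this measurement for the open Dicke model (DM) [6] and the open Dicke lattice model (DLM) [7]. They found that $\varepsilon(t_{\rm th})$ saturates at a quench time $\tau^*$ larger than the quench time $\tau_c$ at which $t_{\rm th}$ saturates. They called the interval between the two the delayed KZM, and observed that it closes for weak dissipation or deep quenches. Their analysis is at the mean-field level, and they left open whether the effect survives quantum fluctuations.

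Related results come from several directions. Noise-limited bifurcation delay is known for swept lasers [8] and has been proved for a scalar classical Langevin equation [9]. Chesler, García-García and Liu [10] used linear response to predict a logarithmic separation between freeze-out and condensate formation, in both the slow and the rapid limit. Our formula for $t_{\rm th}$ has the structure their argument suggests. For Dicke systems, ramps have been studied with the truncated Wigner approximation [11], and critical scaling with field theory and numerics [12,13]. The mean-field limit [14] and its Gaussian fluctuations [15] have been derived rigorously as the atom number $N$ tends to infinity at fixed time. These theorems do not determine $t_{\rm th}$ for a macroscopic threshold, which is reached at times of order $\ln N$.

In this paper, we answer the question of Ref. [5] without factorizing operators or truncating the spins. Let $\Gamma(\varepsilon)$ be the instability rate of the normal phase, $n_{\rm th}$ the threshold photon number per site, and $M$ the number of sites in $d$ dimensions. For quench times up to any fixed multiple of $L=\ln n_{\rm th}$, we prove that

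$$
2\int_0^{t_{\rm th}}\Gamma(\varepsilon(t))\,dt=L-\tfrac12\ln(1+\tau)+\ln\min\{M,L^{d/2}\}+O(1). \tag{2}
$$

The error is bounded independently of $N$, $M$, $\tau$ and $n_{\rm th}$. From Eq. (2) we obtain the shape of the delayed regime and universal bounds on its size.

Section II sets up the models and solves their coupled-oscillator limit. Section III controls the dynamics at finite $N$ and proves Eq. (2). Section IV works out the consequences for measured transition times, and Sec. V discusses the scope of the results. The appendices prove two technical lemmas.

## II. Delayed KZM: Theory

We consider $M$ cavities on a periodic cubic lattice, each coupled to a collective spin of length $N/2$. With $\hbar=1$,

$$
H=\sum_{i,j}\hat\omega_{ij}a_i^\dagger a_j+\sum_j\Big[\omega_0S^z_j+\frac{g(t)}{\sqrt N}(a_j+a_j^\dagger)S^x_j\Big], \tag{3}
$$

$$
\partial_t\rho=-i[H,\rho]+\kappa\sum_j\big(2a_j\rho a_j^\dagger-\{a_j^\dagger a_j,\rho\}\big),\qquad \kappa>0. \tag{4}
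$$

The hopping matrix $\hat\omega$ has eigenvalues $\omega_k=\omega-2J\sum_{i=1}^d\cos k_i$, with $0<2dJ<\omega$. We write $w=\omega-2dJ$ for the bottom of the band. The open DM is the case $M=1$, $d=0$, $w=\omega$. Times are measured in units of $1/\omega$.

The quench is that of Ref. [5], whose coupling is $\lambda=g/2$:

$$
g=g_c(1+\varepsilon),\qquad \varepsilon(t)=\min\{t/\tau,\varepsilon_f\},\qquad g_c^2=\frac{\omega_0(w^2+\kappa^2)}{w}. \tag{5}
$$

It starts at $t=-\tau$, where $g=0$, with empty cavities and all spins down. The state remains translation invariant, and all photon moments remain finite because the spin operators are bounded. We define $t_{\rm th}$ as the first time at which $n(t)=\langle a_j^\dagger a_j\rangle$ reaches $n_{\rm th}$.

On each site, let

$$
x=\frac{a+a^\dagger}{\sqrt2},\quad p=\frac{i(a^\dagger-a)}{\sqrt2},\quad q=\sqrt{\tfrac2N}\,S^x,\quad r=-\sqrt{\tfrac2N}\,S^y,\quad m=S^z+\tfrac N2 .
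$$

The adjoint generator $\mathcal L^\dagger$ of Eq. (4) gives the exact equations

$$
\begin{aligned}
\mathcal L^\dagger x&=\hat\omega p-\kappa x, &\mathcal L^\dagger p&=-\hat\omega x-\kappa p-gq,\\
\mathcal L^\dagger q&=\omega_0 r, &\mathcal L^\dagger r&=-\omega_0q-gx+\tfrac{2g}{N}\,xm,
\end{aligned} \tag{6}
$$

and $\mathcal L^\dagger m=-gxr$. The fixed spin length gives

$$
m+\tfrac12=\tfrac12(q^2+r^2)+m^2/N. \tag{7}
$$

Dropping the term $xm/N$ leaves the coupled oscillator system (COS), $\dot X=AX$ for $X=(x,p,q,r)$. Let $\Phi(t,s)$ be its propagator and $\Phi_k$ the $4\times4$ block of momentum $k$. With vacuum noise, its covariance matrix is

$$
\Sigma(t)=\tfrac12\Phi(t,-\tau)\Phi(t,-\tau)^T+\int_{-\tau}^t\Phi(t,s)D\Phi(t,s)^Tds, \tag{8}
$$

where $D=\kappa\,{\rm diag}(1,1,0,0)$ on each site. The subscript $G$ will denote averages in this Gaussian theory.

The characteristic polynomial of the block $A_k$ is

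$$
\pi_k(z)=(z^2+\omega_0^2)\big[(z+\kappa)^2+\omega_k^2\big]-g^2\omega_0\omega_k. \tag{9}
$$

For $\varepsilon\ge0$, let $\Gamma(\varepsilon)$ be the nonnegative root of $\pi_0$. It is determined by

$$
(1+\varepsilon)^2=\Big(1+\frac{\Gamma^2}{\omega_0^2}\Big)\Big(1+\frac{2\kappa\Gamma+\Gamma^2}{w^2+\kappa^2}\Big). \tag{10}
$$

We set $\Gamma_f=\Gamma(\varepsilon_f)$ and $I(t)=\int_0^t\Gamma(\varepsilon(s))\,ds$, with $I(t)=0$ for $t<0$.

For the lattice only, we assume

$$
\kappa+\Gamma_f<w. \tag{11}
$$

Then $[(z+\kappa)^2+\omega_k^2]/\omega_k$ increases with $\omega_k$ for $0\le z\le\Gamma_f$, so the uniform mode is the most unstable one throughout the ramp. By Eq. (10), it suffices that $(1+\varepsilon_f)^2(w^2+\kappa^2)<2w^2$. This holds for the values $d=1$, $\kappa=J=0.1\omega$, $\varepsilon_f=0.25$ used in Ref. [5].

We fix an arbitrary $\sigma>0$. The positive constants $c$ and $C$ may change from line to line, and depend only on $\omega_0,\kappa,J,d,\varepsilon_f$ and $\sigma$. We write $Y\asymp Z$ for $cZ\le Y\le CZ$, and $\|f\|_1$ for the sum of the absolute values of the components of $f$. Finally, we define

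$$
V(t)=\frac{\sqrt{1+\tau}}{\min\{M,L^{d/2}\}}\,e^{2I(t)}. \tag{12}
$$

**Lemma 1.** *(a) For $-\tau\le s\le t$ and $f\in\mathbb R^{4M}$,*

$$
\|\Phi_k(t,s)\|\le Ce^{I(t)-I(s)},\qquad \|\Phi(t,s)^Tf\|_1\le C(1+t-s)^{d+1}e^{I(t)-I(s)}\|f\|_1. \tag{13}
$$

*(b) Let $L$ be large, $\tau\le\sigma L$ and $L/2\le2I(t)\le2L$. Then $t\asymp L$, $\Gamma(\varepsilon(t))\ge c$, and*

$$
\langle x_j^2\rangle_G\asymp\langle x_j^2+p_j^2+q_j^2+r_j^2\rangle_G\asymp V(t). \tag{14}
$$

The proof is in Appendix A. The factor $\sqrt{1+\tau}$ is the noise collected within a freeze-out time of the critical point. The denominator in Eq. (12) counts the sites in a correlated region.

Noise changes the problem qualitatively. Appendix A also shows that $\|\Phi(t,-\tau)\|\le Ce^{I(t)-c\tau}$ for $t\geq 0$. In the noiseless COS, a fixed initial seed therefore gives $t_{\rm th}\ge c\tau$ for slow ramps. This is deterministic bifurcation delay [16] and does not follow Eq. (1).

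## III. Delayed KZM at finite atom number

### A. Exact bound on the growth of fluctuations

We first construct an operator whose equation of motion contains no cubic terms. The construction is in the spirit of Lur'e-Postnikov functions in control theory [17].

For $\gamma\ge0$, let $v=\hat\omega p-\kappa x$ and $P=(\gamma+\kappa)^2+\hat\omega^2$. With dots and $|\cdot|^2$ denoting sums over sites, define

$$
\begin{aligned}
Q={}&\frac{\omega_0}{2}\big(|q|^2+|r|^2\big)+\frac{\gamma^2}{\omega_0}|q|^2+g\,x\cdot q\\
&+\tfrac12\,v\cdot\hat\omega^{-1}v+\tfrac12\,x\cdot\big[P+\gamma(2\kappa+\gamma)\big]\hat\omega^{-1}x,
\end{aligned} \tag{15}
$$

and $W=Q+(\omega_0/N)\sum_jm_j^2$.

**Lemma 2.** *For every $N$ and $M$,*

$$
\mathcal L^\dagger W=2\gamma Q-\mathcal S+bM, \tag{16}
$$

*where $b=(\kappa/M)\,{\rm tr}(P\hat\omega^{-1})$ and*

$$
\begin{aligned}
\mathcal S={}&\gamma\omega_0\Big|r-\frac{\gamma q}{\omega_0}\Big|^2+(2\kappa+\gamma)(v-\gamma x)\cdot\hat\omega^{-1}(v-\gamma x)\\
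&+\gamma\Big[\Big(\omega_0+\frac{\gamma^2}{\omega_0}\Big)|q|^2+2g\,x\cdot q+x\cdot P\hat\omega^{-1}x\Big].
\end{aligned} \tag{17}
$$

*Let $\Gamma_+=\Gamma(\varepsilon)$ for $\varepsilon\ge0$ and $\Gamma_+=0$ otherwise. If $\gamma\ge\Gamma_+$, then $\mathcal S$ is a nonnegative quadratic form.*

*Proof.* By Eq. (7), $W$ is $Q$ with its first term replaced by $\omega_0\sum_j(m_j+\frac12)$. Equation (6) gives $\mathcal L^\dagger x=v$ and

$$
\mathcal L^\dagger v=-(\hat\omega^2+\kappa^2)x-2\kappa v-g\hat\omega q .
$$

On products, $\mathcal L^\dagger$ obeys the Leibniz rule up to the term $2\kappa\sum_j[a_j^\dagger,\cdot\,][\,\cdot,a_j]$, which produces $bM$. The operator $r$ is never differentiated. The terms $g\omega_0\,x\cdot r$ cancel, and so do the terms $g\,v\cdot q$. What remains is

$$
\mathcal L^\dagger W=\gamma^2(q\cdot r+r\cdot q)+\gamma(2\kappa+\gamma)\big(x\cdot\hat\omega^{-1}v+v\cdot\hat\omega^{-1}x\big)-2\kappa\,v\cdot\hat\omega^{-1}v+bM .
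$$

Subtracting $2\gamma Q$ and completing squares gives Eqs. (16) and (17). In mode $k$, the square bracket in Eq. (17) is a $2\times2$ form with positive diagonal and determinant $\pi_k(\gamma)/(\omega_0\omega_k)$. For $\gamma\ge\Gamma_+$ this is nonnegative, by Eq. (11) and because $\pi_k$ increases on $[0,\infty)$. ∎

The same calculation gives Eq. (16) for the Gaussian theory, with $Q$ in place of $W$.

We now let $\gamma$ follow the ramp. Fix $T\ge2$, assume $\tau\le T$ and $t\le T$, and take $\gamma=\Gamma_++1/T$. The $(x,q)$ block of $2Q$, in the variables $(x,v,q,r)$, has bounded trace and determinant at least $[\pi_k(\gamma)+2\kappa\gamma\omega_0^2]/(\omega_0\omega_k)$. We have $\Gamma\asymp\varepsilon$ for $\varepsilon\ge0$, and $\pi_k(0)\ge c|\varepsilon|$ for $\varepsilon<0$. Hence

$$
c\,(|\varepsilon|+1/T)\,|X|^2\le Q\le C|X|^2 .
$$

Also, $\pm\partial_tQ\le C\dot\varepsilon|X|^2$. For a sufficiently large constant $K$, set

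$$
\beta=\frac1T+\frac{K\dot\varepsilon}{|\varepsilon|+1/T},\qquad \mathcal R=\mathcal S+\beta Q-\partial_tQ\ \ge\ c\,(T^{-2}+\dot\varepsilon)|X|^2 .
$$

With a bar denoting the expectation value per site, Eq. (16) becomes

$$
\frac{d\overline W}{dt}=(2\gamma+\beta)\Big(\overline W-\frac{\omega_0}{N}\langle m_j^2\rangle\Big)-\overline{\mathcal R}+b. \tag{18}
$$

The integral of $2\gamma+\beta$ from $s$ to $t$ exceeds $2I(t)-2I(s)$ by an amount between $0$ and $C\ln T$. Integrating Eq. (18) and using $\gamma\ge1/T$ therefore gives

$$
\overline{|X|^2}\le T^Ce^{2I(t)},\qquad \int_{-\tau}^te^{-2I(s)}\langle m_j^2\rangle_s\,ds\le T^CN. \tag{19}
$$

Thus the photon number never grows at an exponential rate above that of the linear instability, for any $N$ and $M$. The second bound controls the nonlinearity.

### B. Range of validity of the oscillator model

We compare the exact and Gaussian dynamics through characteristic functions, as is done in quantum central limit theorems [18]. The advantage is that the error involves only the two moments bounded in Eq. (19). We write $\|O\|_s=\langle O^2\rangle_s^{1/2}$ for a Hermitian operator $O$.

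**Lemma 3.** *If $\|\Phi(t,s)^Tf\|_1\le h(s)$ for $-\tau\le s\le t$, then*

$$
\Big|\langle e^{if\cdot X}\rangle_t-e^{-f\cdot\Sigma(t)f/2}\Big|\le\frac CN\Big[h(-\tau)^4+\int_{-\tau}^th\,\big(\|x_j\|_s+h\big)\big(\|m_j\|_s+1+h^2\big)\,ds\Big]. \tag{20}
$$

The proof is in Appendix B.

**Theorem 1.** *Let $T\ge2$, $\tau\le T$, $t\le T$ and $\zeta=e^{2I(t)}/N\le1$. Then, for every $M$,*

$$
|n(t)-n_G(t)|\le\delta(t),\qquad \overline W(t)\le\overline Q_G(t)+\delta(t),\qquad \delta(t)=T^Ce^{2I(t)}\zeta^{1/3}. \tag{21}
$$

*Proof.* The exponent $C$ in $\delta$ is allowed to increase from step to step.

*Step 1: squares of linear observables.* Let $Y=f\cdot X$ with $\|f\|_1\le T^C$. Apply Lemma 3 to $uf$, where $u=\eta e^{-I(t)}$ and $0<\eta\le1$. By Eq. (13), we may take $h(s)=\eta T^Ce^{-I(s)}$. By Eq. (19) and the Cauchy-Schwarz inequality,

$$
\int_{-\tau}^t\|m_j\|_s\,ds\le T^Ce^{I(t)}\sqrt N .
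$$

The right side of Eq. (20) is therefore at most $\eta T^C\zeta^{1/2}$. Now use $Y^2\ge2(1-\cos uY)/u^2$, together with $1-e^{-y}\ge y-y^2/2$ and $\langle Y^2\rangle_G\le T^Ce^{2I(t)}$. This gives

$$
\langle Y^2\rangle\ge\langle Y^2\rangle_G-T^Ce^{2I(t)}\big(\eta^2+\zeta^{1/2}/\eta\big).
$$

Choosing $\eta=\zeta^{1/6}$ yields $\langle Y^2\rangle\ge\langle Y^2\rangle_G-\delta$. In particular, $n\ge n_G-\delta$.

*Step 2: positive forms.* Consider a quadratic form $R$ whose real symmetric momentum blocks $R_k$ are functions of $\omega_k$. Suppose that $R_k\ge T^{-C}$, and that $R_k$ and its first $d+1$ derivatives in $k$ are bounded by $T^C$. Then $R_k^{1/2}$ obeys bounds of the same type, so its real-space kernel has $\ell^1$ norm at most $T^C$. The form is the sum of the squares of the components of $R^{1/2}X$. Step 1 then gives

$$
\overline R\ge\overline R_G-\delta. \tag{22}
$$

*Step 3: the upper bound.* Equation (22) applies to $\mathcal R/(1+\dot\varepsilon)$. Let $\Delta=\overline W-\overline Q_G$, which vanishes at $t=-\tau$. Subtracting the Gaussian version of Eq. (18) from Eq. (18) gives

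$$
\dot\Delta\le(2\gamma+\beta)\Delta+(1+\dot\varepsilon)\delta .
$$

Hence $\Delta\le\delta$, which is the second inequality in Eq. (21). Finally, apply Eq. (22) to $T^CQ-|x|^2-|p|^2$ and use $Q\le W$. This gives $n\le n_G+\delta$. ∎

In the regime of Lemma 1(b), the relative error of the Gaussian photon number is thus at most $L^C(n_G/N)^{1/3}$, whatever the lattice size.

### C. Macroscopic thresholds

Theorem 1 stops short of $n\sim N$ by powers of $L$. We remove this loss by restarting the estimate halfway through the growth, a bootstrap of the kind used to pass from linear to nonlinear instability [19].

**Theorem 2.** *For every $\sigma>0$ there are constants $\theta,L_0,C>0$ with the following property. For all $N$ and $M$, all thresholds $e^{L_0}\le n_{\rm th}\le\theta N$, and all $0<\tau\le\sigma L$, the threshold is reached, and Eq. (2) holds with an error of at most $C$.*

*Proof.* Define $t_1$ and $t_2$ by $2I(t_1)=L/2$ and $2I(t_2)=2L$. By Lemma 1(b), both are of order $L$, so we take $T=CL$. We may assume $\theta\le1$, so that $N\ge e^L$. By Eq. (19), $n\le L^Ce^{L/2}<n_{\rm th}$ up to time $t_1$.

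At $t_1$ we have $\zeta\le e^{-L/2}$, so $\delta\ll V(t_1)$. Since $\varepsilon\ge c$ there, Eqs. (14) and (21) give

$$
\overline{|X|^2}+\langle m_j^2\rangle/N\le CV(t_1).
$$

On $[t_1,t_2]$ we choose $\gamma=\Gamma\ge c$. Then $Q\asymp|X|^2$, and Lemma 2 gives

$$
\frac{d\overline W}{dt}\le(2\Gamma+C\dot\varepsilon)\overline W-\frac cN\langle m_j^2\rangle+b .
$$

Since $\dot V=2\Gamma V$ and $\int\dot\varepsilon\,dt\le C$, it follows that

$$
\overline{|X|^2}\le CV(t),\qquad \int_{t_1}^t\frac{\langle m_j^2\rangle_s}{V(s)}\,ds\le CN. \tag{23}
$$

For the lower bound, fix $t\in[t_1,t_2]$ and apply Lemma 3 to $f\cdot X=x_j/\sqrt{V(t)}$. By Eq. (13), we may take

$$
h(s)=C(1+t-s)^{d+1}V(s)^{-1/2}.
$$

By Eq. (19), the initial term and the times $s\le t_1$ contribute at most $L^Ce^{I(t_1)}/\sqrt N\le L^Ce^{-L/4}$ to Eq. (20). For $s\ge t_1$, we have $h\le1$, $\|x_j\|_s\le C\sqrt{V(s)}$ and $V(s)\le V(t)e^{-c(t-s)}$. These times therefore contribute at most

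$$
\frac CN\Big[\int_{t_1}^t(1+t-s)^{2d+2}V(s)\,ds\Big]^{1/2}\Big[\int_{t_1}^t\frac{\langle m_j^2\rangle_s}{V(s)}\,ds\Big]^{1/2}+\frac{L^C}{N}\le C\sqrt{\frac{V(t)}N}+\frac{L^C}N .
$$

By Eq. (14), the Gaussian characteristic function is at most $e^{-c}$. The cosine inequality of Step 1 now gives

$$
\langle x_j^2\rangle\ge2V(t)\Big[1-e^{-c}-C\sqrt{V(t)/N}-L^Ce^{-L/4}\Big].
$$

Hence there are constants $c_1,C_1,\theta_1$ such that, for large $L$ and $t\in[t_1,t_2]$,

$$
n\le C_1V,\qquad\text{and}\qquad n\ge c_1V\ \text{ whenever }\ V\le\theta_1N .
$$

Take $\theta=\min\{1,c_1\theta_1\}$. Because $V(t_1)\ll n_{\rm th}\ll V(t_2)$, the threshold is first reached when $n_{\rm th}/C_1\le V\le n_{\rm th}/c_1$. Taking logarithms gives Eq. (2). ∎

Since $\dot I\ge c$ near $t_{\rm th}$, Eq. (2) determines $t_{\rm th}$ itself up to a bounded error.

## IV. Transition time measurement

Let $G(\varepsilon)=\int_0^\varepsilon\Gamma(\varepsilon')\,d\varepsilon'$ and $G_f=G(\varepsilon_f)$. During the ramp, $I=\tau G(t/\tau)$. Afterwards, $I=\tau G_f+\Gamma_f(t-\varepsilon_f\tau)$. Theorem 2 therefore gives, up to an error $O(\ln L)$,

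$$
t_{\rm th}=\begin{cases}\dfrac{L}{2\Gamma_f}+\Big(\varepsilon_f-\dfrac{G_f}{\Gamma_f}\Big)\tau, & \tau\le\tau^*,\\[2mm] \tau\,G^{-1}\Big(\dfrac{L}{2\tau}\Big), & \tau\ge\tau^*,\end{cases}\qquad \tau^*=\frac{L}{2G_f}. \tag{24}
$$

The crossover value $\varepsilon(t_{\rm th})$ equals $\varepsilon_f$ for $\tau<\tau^*-C\ln L$, and is smaller for $\tau>\tau^*+C\ln L$. For $\tau\gg\tau^*$, the second branch approaches $[L\tau/\Gamma'(0)]^{1/2}$, where $\Gamma'(0)=(w^2+\kappa^2)/\kappa$. This is Eq. (1) with $\nu z=1$.

The transition time is thus still rising on the side of $\tau^*$ where $\varepsilon(t_{\rm th})$ has saturated. This is the delayed KZM. In that regime the dependence on $\tau$ is linear. It resembles a continuation of the power law because the two branches join with the same slope.

To quantify the effect, we compare the transition time at $\tau^*$ with its sudden-quench value:

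$$
\Lambda=\lim_{L\to\infty}\frac{t_{\rm th}(\tau^*)}{t_{\rm th}(0^+)}=\frac{\varepsilon_f\Gamma_f}{G_f}. \tag{25}
$$

A simultaneous saturation of both quantities would mean $\Lambda=1$.

On logarithmic axes, the curve (24) has slope $1-1/\Lambda$ at $\tau^*$. We define $\tau_c$ as the point where the power law with this slope meets the plateau. This is the local version of the intersection of fitted lines used in Ref. [5], and it gives $\tau^*/\tau_c=\Lambda^{\Lambda/(\Lambda-1)}$.

**Theorem 3.** *For all $\kappa$, $\omega_0$, $w$ and $\varepsilon_f$ allowed in Sec. II,*

$$
\frac32\le\Lambda\le2,\qquad \frac{27}{8}\le\frac{\tau^*}{\tau_c}\le4. \tag{26}
$$

*As $\varepsilon_f\to0$ at fixed $\kappa$, both upper bounds are approached. If $\kappa\to0$ is taken before $\varepsilon_f\to0$, both lower bounds are approached.*

*Proof.* Write Eq. (10) as $1+\varepsilon=\sqrt{F_1F_2}$, where $F_1$ and $F_2$ are its two factors, and regard $\varepsilon$ as a function of $\Gamma$.

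Both $\sqrt{F_1}$ and $\sqrt{F_2}$ are positive, increasing and convex. Hence $\varepsilon(\Gamma)$ is convex, and $\Gamma\varepsilon'\ge\varepsilon$. In the other direction, $\Gamma F_i'\le2(F_i-1)$ gives

$$
\Gamma\varepsilon'\le\frac{2F_1F_2-F_1-F_2}{\sqrt{F_1F_2}}\le2\sqrt{F_1F_2}-2=2\varepsilon .
$$

Thus $\frac12\le d\ln\Gamma/d\ln\varepsilon\le1$. For $0\le\varepsilon\le\varepsilon_f$, this implies

$$
\varepsilon/\varepsilon_f\le\Gamma(\varepsilon)/\Gamma_f\le(\varepsilon/\varepsilon_f)^{1/2}.
$$

Integrating gives $\frac12\le G_f/(\varepsilon_f\Gamma_f)\le\frac23$. The bounds on $\tau^*/\tau_c$ follow because $\Lambda^{\Lambda/(\Lambda-1)}$ increases with $\Lambda$. The two limits follow from Eq. (10), which gives $\Gamma\propto\varepsilon$ near the critical point for $\kappa>0$, and $\Gamma\propto\varepsilon^{1/2}$ for $\kappa=0$. ∎

In both limits $\Lambda=1+\nu z$, with the dissipative value $\nu z=1$ or the coherent value $\nu z=1/2$ [12,13]. For shallow quenches at fixed $\kappa$, Eq. (24) reduces to a curve with no free parameters:

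$$
\frac{t_{\rm th}}{\varepsilon_f\tau^*}=\begin{cases}\frac12(1+\tau/\tau^*), & \tau\le\tau^*,\\ \sqrt{\tau/\tau^*}, & \tau\ge\tau^*,\end{cases}\qquad \tau^*=\frac{\kappa L}{(w^2+\kappa^2)\,\varepsilon_f^2}. \tag{27}
$$

This recovers the scaling $\tau^*\propto\varepsilon_f^{-(1+\nu z)}$ of Ref. [3], together with its prefactor.

The definition of $\tau_c$ matters. If the plateau is intersected with the asymptotic square-root law, the ratio becomes $2\Lambda\Gamma_f/[\varepsilon_f\Gamma'(0)]$. This also tends to $4$ near criticality, but it falls below $1$ for weak dissipation or deep quenches, much like the mean-field trend in Ref. [5]. That closing comes from extrapolating the square-root law beyond its range. The factor $\Lambda$ involves no extrapolation and never falls below $3/2$.

Equation (24) also offers a measurement that does not require an optimal threshold. The slope of its first branch, $\varepsilon_f(1-1/\Lambda)$, is independent of $n_{\rm th}$, $N$ and $M$. Near criticality it equals $\varepsilon_f\,\nu z/(1+\nu z)$. The exponent in Eq. (1) can therefore be extracted from ramps that end before the transition is detected.

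## V. Summary and Discussion

We have shown that the delayed KZM is a property of the full quantum dynamics of the open DM and DLM. The identity (16) bounds the growth of fluctuations at any atom number, and leads to the transition time (2) for thresholds up to a fixed fraction of $N$. The delayed regime is a linear branch that joins the Kibble-Zurek branch smoothly. Its size lies within the bounds (26), so dissipation changes it only modestly.

These results have definite limits. The threshold must lie well above the vacuum level, so the value $n_{\rm th}=2$ used in the mean-field simulations of Ref. [5] is not covered. The threshold also refers to the mean photon number and not to a single measurement record. The constants depend on $\kappa$ and $\varepsilon_f$, so the limits in Theorem 3 are taken after $L\to\infty$. Convergence to Eq. (24) is slow, with relative corrections of order $\ln L/L$, and Eq. (2) includes the leading logarithms for this reason.

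Two extensions remain open. When Eq. (11) fails, the most unstable momentum can move during the ramp, and our growth bound need not be sharp. Ramps so slow that nonlinear critical fluctuations dominate the lattice also lie beyond our estimates. Within the range treated here, Eq. (24) can be tested in cavity-QED setups [4] by ending the pump ramp at a fixed value and varying its duration.

## Appendix A: Propagator of the oscillator model

Here we prove Lemma 1, using standard estimates for slowly varying linear systems [20]. We treat $k\in[-\pi,\pi]^d$ as continuous.

**Spectrum.** For $g>0$, an eigenvector of $A_k$ with eigenvalue $z$ satisfies

$$
\frac{(z+\kappa)^2+\omega_k^2}{\omega_k}\,x+gq=0,\qquad \frac{z^2+\omega_0^2}{\omega_0}\,q+gx=0,
$$

and has $x\ne0$. Multiply the two equations by $x^*$ and $q^*$, add them, and take the imaginary part. For nonreal $z$ this gives

$$
{\rm Re}\,z\,\Big(\frac{|x|^2}{\omega_k}+\frac{|q|^2}{\omega_0}\Big)=-\frac{\kappa|x|^2}{\omega_k}<0 .
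$$

Since $\pi_k'>0$ on $[0,\infty)$, there is at most one eigenvalue with nonnegative real part, and it is real and simple.

By compactness, there are $\varepsilon_0,k_0>0$ such that the following holds for $-\varepsilon_0\le\varepsilon\le\varepsilon_f$. Here $\Gamma\asymp\varepsilon$ is continued to small negative $\varepsilon$ as a root of $\pi_0$.

- For $|k|\le k_0$, the leading eigenvalue $\Gamma_k$ is real, simple and separated from the others by a gap in real part. Implicit differentiation of Eq. (9), with Eq. (11), gives $\Gamma-\Gamma_k\asymp k^2$.
- For $|k|\ge k_0$, every eigenvalue has real part below $\Gamma-2c$.

For $|k|\le k_0$, let $e$ and $l$ be smooth right and left eigenvectors with $l\cdot e=1$, and let $\Pi=1-el^T$. The eigenvalue equations show that $e_x\ne0$ and $(l_x,l_p)\ne0$. These bounds are uniform by compactness.

**Upper bound.** We use a positive matrix $B$ satisfying $A_k^TB+BA_k\le2\mu B$. For $|k|\ge k_0$, take $\mu=\Gamma-c$ and

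$$
B=\int_0^\infty e^{(A_k-\mu)^Tu}e^{(A_k-\mu)u}du .
$$

For $|k|\le k_0$, take $\mu=\Gamma_k$ and $B=ll^T+B_\perp$, where

$$
B_\perp=\int_0^\infty\Pi^Te^{(A_k-\mu+c)^Tu}e^{(A_k-\mu+c)u}\,\Pi\,du .
$$

In both cases $B$, $B^{-1}$ and $\partial_\varepsilon B$ are bounded. The total change of $\varepsilon$ is bounded, so the time dependence of $B$ costs only a constant factor. For $-\varepsilon_0\tau\le s\le t$, we obtain

$$
\|\Phi_k(t,s)\|\le C\exp\Big[\int_s^t\Gamma\,du-ck^2(t-s)\Big]. \tag{A1}
$$

For $\varepsilon\le-\varepsilon_0$, the form $Q$ with $\gamma=0$ is uniformly positive and serves as $B$ with $\mu=0$. This proves the first bound in Eq. (13). It also gives

$$
\|\Phi_k(t,s)\|\le Ce^{I(t)-cs^2/\tau-ck^2t},\qquad -\tau\le s\le0\le t. \tag{A2}
$$

By Duhamel's formula, each $k$ derivative of $\Phi_k$ costs a factor $C(1+t-s)$. The Fourier coefficient at distance $|j|$ is therefore at most

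$$
C(1+t-s)^{d+1}e^{I(t)-I(s)}(1+|j|)^{-d-1}.
$$

The kernel on a finite lattice is the periodization of these coefficients, which proves the second bound in Eq. (13).

For part (b), note that $c\min\{s^2/\tau,s\}\le I(s)\le\Gamma_fs$ for $s\ge0$. This gives $t\asymp L$, $\Gamma(\varepsilon(t))\ge I(t)/t\ge c$, $I(t/2)\ge ct$, and $\int_0^\infty e^{-I(s)}ds\le C\sqrt{1+\tau}$. Insert Eqs. (A1) and (A2) into Eq. (8), and split the integral at $s=0$ and $s=t/2$. On the last interval, use $e^{-I(s)}\le e^{-ct}$. The result is

$$
\|\Sigma_k(t)\|\le C\sqrt{1+\tau}\,e^{2I(t)-ck^2t}. \tag{A3}
$$

**Lower bound.** Let $|k|\le k_0$ and $s\ge0$. For a unit vector $Z_0$, write

$$
Z=e^{-\int_s^t\Gamma_k\,du}\,\Phi_k(t,s)Z_0=\xi e+Y,\qquad Y=\Pi Z .
$$

The argument above gives $|Z|\le C$. The seminorm $y=(Z\cdot B_\perp Z)^{1/2}\asymp|Y|$ obeys $\dot y\le-cy+C\dot\varepsilon$. Hence $|Y|\le C(e^{-c(t-s)}+1/\tau)$. Integrating $\dot\xi=(\dot l\cdot e)\xi+\dot l\cdot Y$, we find for $\tau\ge1$ that

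$$
\Phi_k(t,s)=e^{\int_s^t\Gamma_k\,du}\Big[\alpha\,e(t)\,l(s)^T+O(1/\tau)+O(e^{-c(t-s)})\Big],
$$

where $\alpha=\exp\int_s^t\dot l\cdot e\,du\asymp1$.

Suppose that $\tau$ exceeds a large constant $\tau_0$. Keep only $0\le s\le\sqrt\tau$ in Eq. (8). There $I(s)\le C$ and $t-s\ge cL$, so

$$
(\Sigma_k)_{xx}(t)\ge c\sqrt{1+\tau}\,e^{2I(t)-Ck^2t}. \tag{A4}
$$

If $\tau\le\tau_0$, the ramp has bounded duration, so $\Sigma_k(\varepsilon_f\tau)\ge c$. Afterwards $A_k$ is constant, and the $x$ row of $e^{A_ku}$ has norm at least $e^{\Gamma_ku}|e_x|/|e|$. This again gives Eq. (A4).

Finally, $M^{-1}\sum_ke^{-ck^2t}\asymp1/\min\{M,t^{d/2}\}$, also when the sum is restricted to $|k|\le k_0$. Averaging Eqs. (A3) and (A4) over the lattice momenta proves Eq. (14). ∎

## Appendix B: Characteristic function at finite atom number

Here we prove Lemma 3. Let $f(s)=\Phi(t,s)^Tf$, $F=f(s)\cdot X$ and $\chi(s)=\langle e^{iF}\rangle_s$. Both $\partial_s$ and $i[H,\cdot\,]$ are derivations, and any derivation $\mathsf d$ satisfies

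$$
\mathsf d\,e^{iF}=i\int_0^1e^{iuF}(\mathsf dF)\,e^{i(1-u)F}du .
$$

Let $F_c$ be the cavity part of $F$, which commutes with $F$. The adjoint dissipator maps $e^{iF}$ to $(-i\kappa F_c-\frac12f\cdot Df)e^{iF}$. Because $\partial_sf=-A^Tf$, all linear terms of Eq. (6) cancel, leaving

$$
\frac{d\chi}{ds}=-\tfrac12(f\cdot Df)\,\chi+\frac{2ig}{N}\sum_jf_{r,j}\int_0^1\big\langle e^{iuF}x_jm_j\,e^{i(1-u)F}\big\rangle_s\,du. \tag{B1}
$$

By the Cauchy-Schwarz inequality, the last expectation value is at most

$$
\big\|e^{iuF}x_je^{-iuF}\big\|_s\,\big\|e^{-i(1-u)F}m_je^{i(1-u)F}\big\|_s
$$

in modulus. The first conjugation shifts $x_j$ by at most $h$. The second rotates spin $j$ by an angle $|\phi|\le h\sqrt{2/N}$ about a transverse axis, so that

$$
m_j\mapsto m_j\cos\phi+\tfrac N2(1-\cos\phi)+S_j^\perp\sin\phi .
$$

Equation (7) gives $(2/N)\langle(S_j^\perp)^2\rangle\le1+2\langle m_j\rangle$. The second factor is therefore at most $2\|m_j\|_s+1+h^2$. Since $\sum_j|f_{r,j}|\le h$, the last term of Eq. (B1) is bounded by $C/N$ times the integrand in Eq. (20).

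At $s=-\tau$, the cavities contribute exactly their vacuum characteristic function. Spin $j$ contributes $\cos^N(\varphi_j/\sqrt{2N})$, where $\varphi_j^2=f_{q,j}^2+f_{r,j}^2$. This differs from $e^{-\varphi_j^2/4}$ by at most $C\varphi_j^4/N$. Hence

$$
\big|\chi(-\tau)-e^{-|f(-\tau)|^2/4}\big|\le Ch(-\tau)^4/N .
$$

Integrating Eq. (B1), using $f\cdot Df\ge0$, and comparing with Eq. (8) gives Eq. (20). ∎

## References

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976); W. H. Zurek, Nature **317**, 505 (1985).

[2] A. del Campo and W. H. Zurek, Int. J. Mod. Phys. A **29**, 1430018 (2014).

[3] H.-B. Zeng, C.-Y. Xia, and A. del Campo, Phys. Rev. Lett. **130**, 060402 (2023).

[4] K. Baumann *et al.*, Nature **464**, 1301 (2010); J. Klinder *et al.*, Proc. Natl. Acad. Sci. USA **112**, 3290 (2015).

[5] R. D. Jara Jr. and J. G. Cosme, Phys. Rev. B **110**, 064317 (2024), arXiv:2407.13424.

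[6] F. Dimer, B. Estienne, A. S. Parkins, and H. J. Carmichael, Phys. Rev. A **75**, 013804 (2007).

[7] L. J. Zou *et al.*, Phys. Rev. Lett. **113**, 023603 (2014).

[8] H. Zeghlache, P. Mandel, and C. Van den Broeck, Phys. Rev. A **40**, 286 (1989).

[9] N. Berglund and B. Gentz, Probab. Theory Relat. Fields **122**, 341 (2002).

[10] P. M. Chesler, A. M. García-García, and H. Liu, Phys. Rev. X **5**, 021015 (2015).

[11] R. D. Jara Jr. and J. G. Cosme, arXiv:2507.18950.

[12] E. G. Dalla Torre, S. Diehl, M. D. Lukin, S. Sachdev, and P. Strack, Phys. Rev. A **87**, 023831 (2013).

[13] H. Li and H. Wang, arXiv:2608.20067.

[14] T. Mori, arXiv:1212.6726; F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021).

[15] M. Boneberg, I. Lesanovsky, and F. Carollo, Phys. Rev. A **106**, 012212 (2022).

[16] A. I. Neishtadt, Differ. Equ. **23**, 1385 (1987).

[17] H. K. Khalil, *Nonlinear Systems*, 3rd ed. (Prentice Hall, 2002), Chap. 7.

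[18] D. Goderis, A. Verbeure, and P. Vets, Commun. Math. Phys. **122**, 249 (1989).

[19] Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).

[20] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).
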